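# Pairwise Multi-marginal Optimal Transport over Arbitrary Metric Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $r_c^*$ be the best $r$ for which all probability distributions on a space can be coupled at once, with every pair paying at most $r$ times its optimal transport cost. For a snowflake cost $c=d^q$, $0<q<1$, Li and Anantharam bounded $r_c^*$ under a regularity hypothesis on balls. We show that on every complete separable metric space,
$$\Lambda_c\le r_c^*\lesssim \Lambda_c+\frac{\log(2\Lambda_c)}{1-q}\lesssim\frac{\Lambda_c}{1-q},$$
where $\Lambda_c$ is the optimal stretch of a linear oblivious routing. In particular, $r_c^*$ is finite if and only if $c$ embeds stochastically into ultrametrics. The factor $1/(1-q)$ is optimal, and the characterization fails at $q=1$: the infinite binary tree admits no coupling of finite ratio. We also settle the questions of Li and Anantharam on the real line and on Riemannian manifolds.

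## 1 Introduction

Given distributions $\{P_\alpha\}$ on a Polish space $\mathcal X$ and a cost $c$, the pairwise multi-marginal optimal transport problem [14] asks for random variables $X_\alpha\sim P_\alpha$ on one probability space such that
$$\mathbf E[c(X_\alpha,X_\beta)]\le r\,C_c^*(P_\alpha,P_\beta)\quad\text{for all }\alpha,\beta. \tag{1.1}$$
Here $C_c^*$ is the optimal transport cost. On finite spaces, such couplings appeared earlier as rounding schemes for metric labeling [12] and as locality sensitive hash functions [6].

The main theorem of Li and Anantharam [14] concerns $c=d^q$, $0<q<1$. It assumes a measure $\mu$ satisfying a growth condition and
$$\mu(\mathcal B_w(x)\setminus\mathcal B_w(y))\le \Psi\,\frac{d(x,y)}{w}\,\mu(\mathcal B_w(x)), \tag{1.2}$$
and it attains $r=O(\Psi^q/(1-q))$ for the collection of all distributions.

Other sufficient conditions follow by combining the rounding of Kleinberg and Tardos [12] with stochastic embeddings into ultrametrics. Gartland [7] constructed such embeddings for snowflakes of compact spaces of finite Nagata dimension. Aliaga and Medina [1], adapting an argument of Bartal [4], did so for snowflakes of all spaces of finite separation modulus. The known lower bounds concern particular spaces. They come from direct combinatorial arguments [12, 14] or from the non-embeddability of the earth mover's distance into $L_1$ [8, 9, 11, 16]. To our knowledge, no necessary and sufficient condition was known.

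In this paper, we give such a condition, with two-sided bounds and no hypothesis on the space. The new step is a converse to the constructions above. We differentiate an arbitrary coupling to obtain a linear routing, and then turn an arbitrary linear routing into a random hierarchical partition. The opposite passage, from partitions to routings, is well known [13, 17].

One might hope that $r_c^*$ and the optimal routing stretch agree up to a universal constant for all $0<q\le1$. We disprove this using trees. The earth mover's distance on a tree embeds isometrically into $L_1$, so non-embeddability arguments cannot detect this obstruction.

Section 2 states the results. Sections 3–5 prove the main theorem by passing from partitions to couplings, from couplings to routings, and from routings back to partitions. Section 6 treats trees, Section 7 treats the line, $\ell_p^n$ and manifolds, and Section 8 lists what remains open.

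### Notation

Throughout, $(\mathcal X,d)$ is a complete separable metric space with at least two points, and $c=d^q$ with $0<q\le1$. We write $A\lesssim B$ if $A\le CB$ for a universal constant $C$, and $A\asymp B$ if also $B\lesssim A$. Logarithms are natural, $[1..n]:=\{1,\dots,n\}$, and $\delta_x$ is the point mass at $x$.

## 2 Main Results

**Definition 1.** The *optimal pairwise coupling ratio* $r_c^*(\mathcal X)$ is the infimum of those $r\ge1$ for which (1.1) can be achieved, on the standard probability space, for all Borel probability distributions on $\mathcal X$. In [14] it is written $r_c^*(\mathcal P(\mathcal X))$.

**Definition 2.** Let $F\subseteq\mathcal X$ be finite. Let $e=(a,b)$ run over the pairs of distinct points of $F$, with one orientation for each pair, and put $c(e):=c(a,b)$. A *routing* on $F$ is a family of functions $f_e:F\to\mathbb R$ with
$$\delta_x-\delta_y=\sum_{e=(a,b)}\big(f_e(x)-f_e(y)\big)(\delta_a-\delta_b)\quad\text{for all }x,y\in F. \tag{2.1}$$
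It has *stretch at most $L$* if
$$\sum_e c(e)\,|f_e(x)-f_e(y)|\le L\,c(x,y)\quad\text{for all }x,y\in F. \tag{2.2}$$
Let $\Lambda_c(\mathcal X)\in[1,\infty]$ be the least $L$ such that every finite subset has a routing of stretch at most $L$.

Thus a routing assigns a unit flow to each pair $(x,y)$, linearly in $\delta_x-\delta_y$. The optimal stretch on $F$ is the value of a linear program of size polynomial in $|F|$.

**Definition 3.** Let $U_c(\mathcal X)$ be the infimum of those $D$ such that every finite subset carries a random ultrametric $u\ge c$ with $\mathbf E[u(x,y)]\le D\,c(x,y)$.

The *separation modulus* $\sigma_c(\mathcal X)$ is the infimum of those $\sigma$ such that, for every $\Delta>0$, every finite subset has a random partition into sets of $c$-diameter at most $\Delta$ that separates $x$ from $y$ with probability at most $\sigma c(x,y)/\Delta$.

We omit $\mathcal X$ when it is clear. If $c\le c'\le Dc$, then $r_c^*$ and $r_{c'}^*$ are within a factor $D$ of each other, and so are $\Lambda_c$ and $\Lambda_{c'}$. We call this the *ratio bound*.

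### 2.1 Snowflake Metric Cost

The following is our main result. It is proved in Section 5.

**Theorem 4.** *For every complete separable metric space and every $0<q<1$,*
$$\Lambda_c\le r_c^*\le 8U_c,\qquad U_c\le100\Lambda_c+\frac{160\log(22\Lambda_c)}{1-q}. \tag{2.3}$$
*In particular, $r_c^*$, $\Lambda_c$ and $U_c$ are either all finite or all infinite. Moreover,*
$$\sigma_c\lesssim r_c^*\le\frac{48\,\sigma_d^{\,q}}{1-q}. \tag{2.4}$$
*For $q=1$, we still have $\sigma_d\lesssim\Lambda_d\le r_d^*\le8U_d$. If $\mathcal X$ is finite and $\Phi$ is the ratio of its largest to its smallest nonzero distance, then $U_d\lesssim\Lambda_d+\log(2\Lambda_d)\log\Phi$.*

So $r_c^*$ is determined up to a factor $O(1/(1-q))$ in every space. It is determined up to a universal constant whenever $\Lambda_c\ge\frac1{1-q}\log\frac2{1-q}$.

The upper bound in (2.4) is the known sufficient condition [1, 4], with explicit dependence on $q$. It contains the main theorem of [14] up to the constant. Indeed, under (1.2), correlated sampling from balls of radius $\Delta/2$ gives $\sigma_d\le4\Psi$.

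### 2.2 Trees

Let $T_n$ be the complete binary tree of depth $n$ with unit edges, and let $T_\infty$ be the infinite one. The next theorem, proved in Section 6, shows that the factor $1/(1-q)$ cannot be improved.

**Theorem 5.**

1. *For $n\ge2$, we have $r_d^*(T_n)\asymp\log n$. Hence $r_d^*(T_\infty)=\infty$, although $\Lambda_d(T_\infty)\le8$.*
2. *For every $0<q<1$, there is an $n$ with $\Lambda_c(T_n)\le64$ and $r_c^*(T_n)\ge\frac1{4096(1-q)}$.*

*Consequently, the supremum of $r_c^*/\Lambda_c$ over all spaces with $\Lambda_c<\infty$ is $\asymp1/(1-q)$.*

### 2.3 The Real Line, $\ell_p^n$ and Riemannian Manifolds

Question 1 of [14] asks whether $r_c^*(\mathbb R)$ is bounded uniformly in $q$, and whether it equals $2$ for all $0<q<1$. The answers are yes and no, respectively.

**Theorem 6.** *For $c(x,y)=|x-y|^q$ and every $0<q<1$, we have $2<r_c^*(\mathbb R)\le144$.*

Question 2 of [14] asks whether $r_c^*$ is finite for hyperbolic space $\mathbb H^n$, and whether a bound of Euclidean type holds on all complete manifolds.

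**Corollary 7.** *Let $n\ge2$, $1\le p\le\infty$ and $0<q<1$. Then*
$$r_c^*(\ell_p^n)\asymp\frac{n^{q\max\{1/2,\,1/p\}}}{1-q},\qquad r_c^*(\mathbb H^n)\asymp\frac{n^{q/2}}{1-q}.$$
*There is a complete connected $n$-dimensional Riemannian manifold with $r_c^*=\infty$ for every $0<q<1$.*

The estimate for $\ell_p^n$ closes the gaps left in [14], but its substance is due to [9] and [15]. Both results are proved in Section 7.

## 3 Couplings from Hierarchical Partitions

Appendix A proves the following reduction.

**Lemma 8.** *$r_c^*(\mathcal X)=\sup r_c^*(F)$, where $F$ ranges over the finite subsets of $\mathcal X$.*

We use the exponential clock coupling of [3, 14]. Let $\xi_j$ be independent $\mathrm{Exp}(1)$ variables. For a nonzero vector $\mu\ge0$, put $J(\mu):=\arg\min_j\xi_j/\mu_j$. Then $\mathbf P(J(\mu)=j)=\mu_j/\sum_i\mu_i$. If $\mu_j,\nu_j>0$, then
$$\mathbf P\big(J(\mu)=J(\nu)=j\big)=\Big(\sum_i\max\Big\{\frac{\mu_i}{\mu_j},\frac{\nu_i}{\nu_j}\Big\}\Big)^{-1}\ge\frac{\min\{\mu_j,\nu_j\}}{\sum_i\max\{\mu_i,\nu_i\}}.$$
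Summing over $j$ gives
$$\mathbf P\big(J(\mu)\ne J(\nu)\big)\le\frac{\sum_j|\mu_j-\nu_j|}{\sum_j\max\{\mu_j,\nu_j\}}. \tag{3.1}$$

The next proposition follows [4, 12]. We include the proof to fix the constants.

**Proposition 9.** *We have $r_c^*\le8U_c$. If $q<1$, then $U_c\le6\sigma_d^{\,q}/(1-q)$.*

*Proof.* By Lemma 8, we may assume that the space is finite. Fix an ultrametric $u\ge c$, and call the classes of the relation $u\le2^k$ the cells of level $k$. Sample $X_P$ from the top down. Inside a cell $B$, choose a child $A$ with weights $P(A)$, using independent clocks attached to $B$.

Both $X_P$ and $X_Q$ reach $B$ with probability at most $\min\{P(B),Q(B)\}$. By (3.1), they reach $B$ and then choose different children with probability at most $\sum_{A\text{ child of }B}|P(A)-Q(A)|$. Hence, for any coupling $(X,Y)$ of $P,Q$,
$$\mathbf E[c(X_P,X_Q)]\le\sum_k2^{k+1}\sum_{A\text{ of level }k}|P(A)-Q(A)|\le\sum_k2^{k+2}\,\mathbf P\big(u(X,Y)>2^k\big)\le8\,\mathbf E[u(X,Y)].$$
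Averaging over $u$ proves the first claim.

For the second claim, let $\sigma>\sigma_d$. For each $k$, take a separating partition of $d$-diameter at most $2^{k/q}$, trivial for large $k$. Put $u(x,y):=2^{k+1}$, where $k$ is the largest index whose partition separates $x$ from $y$. This is an ultrametric dominating $c$. With $b:=\sigma^qc(x,y)$,
$$\mathbf E[u(x,y)]\le2b+\sum_{2^k>b}2^{k+1}(b/2^k)^{1/q}\le2b+\frac{2b}{1-2^{-(1-q)}}\le\frac{6b}{1-q}.$$
The last step uses $1-2^{-s}\ge s/2$ for $s\in[0,1]$. ∎

## 4 Routings from Couplings

Differentiation was used in [16] to linearize embeddings of the earth mover's distance into $L_1$. A coupling yields more. Each of its outcomes partitions the simplex of distributions, and the interfaces of this partition define flows on pairs of points.

We need the structure theorem for partitions into sets of finite perimeter [2, Theorems 3.59 and 4.17], in the following form. Let $O$ be a Euclidean ball, and let $h:O\to F$ have level sets of finite perimeter in $O$. Then there are disjoint sets $\Sigma_e\subseteq O$ and unit vector fields $\nu_e$ such that, for every vector-valued $G$ on $F$ and every direction $v$,
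$$D_v(G\circ h)=\sum_{e=(a,b)}\big(G(a)-G(b)\big)\langle\nu_e,v\rangle\,\mathcal H|_{\Sigma_e}. \tag{4.1}$$
Here $\mathcal H$ is the Hausdorff measure of codimension one.

**Proposition 10.** *If $\mathcal P(F)$ has a coupling of ratio $r$, then $F$ has a routing of stretch at most $r$. Hence $\Lambda_c\le r_c^*$.*

*Proof.* The map $P\mapsto X_P$ is continuous in probability, so it has a jointly measurable version $h_\omega(P)$. Let $O$ be a ball in the affine hull of the simplex $\mathcal P(F)$, with closure in the relative interior. Let $\varphi\ge0$ be smooth and compactly supported in $O$, with integral $1$.

Fix $x,y\in F$, put $v:=\delta_x-\delta_y$, and let $\epsilon\to0$ along a sequence. Since $C_c^*(P+\epsilon v,P)\le\epsilon c(x,y)$, Fatou's lemma shows that
$$\liminf_{\epsilon\to0}\frac1\epsilon\int_Oc\big(h_\omega(P+\epsilon v),h_\omega(P)\big)\,dP<\infty$$
almost surely. The directions $v$ span the tangent space. So for almost every $\omega$, the level sets of $h_\omega$ have finite perimeter in $O$.

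For such an $\omega$ and a fixed $o\in F$, define
$$f_e^\omega(x):=\int_{\Sigma_e}\varphi\,\langle\nu_e,\delta_x-\delta_o\rangle\,d\mathcal H.$$
Taking $G(a)=\delta_a$ in (4.1) gives
$$\sum_e\big(f_e^\omega(x)-f_e^\omega(y)\big)(\delta_a-\delta_b)=-\int\delta_{h_\omega(P)}\,\partial_v\varphi(P)\,dP=:A_{xy}(\omega). \tag{4.2}$$
Next take $G$ to be an isometric embedding of $(F,c)$ into $\ell_\infty^F$. Total variation is lower semicontinuous under the distributional convergence of difference quotients, so
$$\sum_ec(e)\,|f_e^\omega(x)-f_e^\omega(y)|\le\liminf_{\epsilon\to0}\frac1\epsilon\int\varphi(P)\,c\big(h_\omega(P+\epsilon v),h_\omega(P)\big)\,dP=:S_{xy}(\omega). \tag{4.3}$$

Since $\mathbf E[\delta_{h_\omega(P)}]=P$, we have $\mathbf E[A_{xy}]=-\int P\,\partial_v\varphi\,dP=\delta_x-\delta_y$. By Fatou's lemma, $\mathbf E[S_{xy}]\le r\,c(x,y)$.

The arrays $(A_{xy},S_{xy})_{x,y}$ for which some $f$ satisfies (4.2) and (4.3) form a projection of a polyhedral cone. This set is closed and convex, so it contains the expected array. The corresponding $f$ is the required routing. ∎

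## 5 Hierarchical Partitions from Routings

Fix a routing on $F$ of stretch at most $L$. Put $f_{ba}:=-f_{ab}$ and $K:=1+21L$. For $t>0$, define
$$\rho_t(x,y):=\sum_{(a,b)}\min\{c(a,b),t\}\,|f_{ab}(x)-f_{ab}(y)|\;\mathbf 1\{c(x,a)<5t/2,\ c(x,b)>t/2\},$$
$$\ell_t(x,y):=\max_{z\in F}\big|\max\{c(x,z),t/2\}-\max\{c(y,z),t/2\}\big|,$$
where the sum is over all ordered pairs. Roughly, $\rho_t(x,y)$ is the part of the routing cost spent at distance about $t$ from $x$.

The flow from $x$ to a distant root must cross an annulus around $x$. We cluster $x$ by sampling a pair from this part of the flow. The logarithm of a mass ratio enters much as it does in [4, 5], except that our measure depends on $x$.

**Lemma 11.** *Every $Y\subseteq F$ of $c$-diameter at most $10t$ has a random partition into sets of $c$-diameter at most $5t$ such that*
$$\mathbf P(x,y\text{ are separated})\le\frac{\rho_t(x,y)+8\,\ell_t(x,y)\log K}{t}.$$

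*Proof.* Fix $o\in Y$. The labels $j$ are the ordered pairs $(a,b)$ and one further symbol $*$. For $x\in Y$, set
$$m_{ab}(x):=\min\{c(a,b),t\}\,|f_{ab}(x)-f_{ab}(o)|,\qquad s_{ab}(x):=\max\{0,\ c(x,a)-2t,\ t-c(x,b)\},$$
$$m_*(x):=t,\qquad s_*(x):=\max\{0,\ c(x,o)-2t\}.$$
Define
$$\psi(s):=\frac{\max\{K^{1-2s/t}-1,\,0\}}{K-1},\qquad\mu_j(x):=m_j(x)\,\psi(s_j(x)),\qquad Z(x):=\sum_j\mu_j(x).$$
Note that $\psi(0)=1$ and that $\psi(s)=0$ for $s\ge t/2$. By (2.2),
$$\sum_jm_j(x)\le t+20Lt\le(K-1)t. \tag{5.1}$$

We claim that $Z(x)\ge t$. If $c(x,o)\le2t$, the label $*$ suffices. Otherwise, let $g(z):=\min\{2t,\max\{t,c(x,z)\}\}$. Testing (2.1) against $g$ gives
$$t=g(o)-g(x)\le\sum_{e=(a,b)}|f_e(x)-f_e(o)|\,|g(a)-g(b)|.$$
Orient each contributing pair so that $g(a)<g(b)$. Then $c(x,a)<2t$ and $c(x,b)>t$, so $s_{ab}(x)=0$. Also $g(b)-g(a)\le\min\{c(a,b),t\}$. The claim follows.

Give $x$ the label $J(\mu(x))$, using the same clocks for all points, and partition $Y$ by label. A point labeled $(a,b)$ lies within $5t/2$ of $a$, and a point labeled $*$ lies within $5t/2$ of $o$. Thus the parts have diameter at most $5t$.

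The values of $\min\{s_j,t/2\}$ at $x$ and $y$ differ by at most $\ell_t:=\ell_t(x,y)$. On $(0,t/2)$,
$$|\psi'|=\frac{2\log K}t\Big(\psi+\frac1{K-1}\Big).$$
Hence, if $\psi(s_j(x))\ge\psi(s_j(y))$, then
$$|\mu_j(x)-\mu_j(y)|\le|m_j(x)-m_j(y)|\min\{\psi(s_j(x)),\psi(s_j(y))\}+\frac{2\ell_t\log K}t\Big(\mu_j(x)+\frac{m_j(x)}{K-1}\Big).$$
In the opposite case, the same bound holds with $x$ and $y$ exchanged. Summing over $j$ and using (5.1),
$$\sum_j|\mu_j(x)-\mu_j(y)|\le\rho_t(x,y)+\frac{2\ell_t\log K}t\big(Z(x)+Z(y)+2t\big).$$
The denominator in (3.1) is at least each of $Z(x)$, $Z(y)$ and $t$. This proves the lemma. ∎

The next lemma shows that the routing cost is paid only a bounded number of times over all scales.

**Lemma 12.** *$\sum_{t\in2^{\mathbb Z}}\rho_t(x,y)\le8L\,c(x,y)$.*

*Proof.* Fix $(a,b)$, and write $\alpha=c(x,a)$ and $\gamma=c(a,b)$. The indicator in $\rho_t$ forces $2\alpha/5<t<2(\alpha+\gamma)$. If $\alpha\ge\gamma$, at most four dyadic $t$ qualify. If $\alpha<\gamma$, then $t<4\gamma$. In both cases, the sum of $\min\{\gamma,t\}$ over the qualifying $t$ is at most $4\gamma$. Each pair has two orientations, so (2.2) gives the result. ∎

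*Proof of Theorem 4.* Propositions 9 and 10 give $\Lambda_c\le r_c^*\le8U_c$ and the upper bound in (2.4). For the remaining claims, assume $L:=\Lambda_c<\infty$, and fix a finite $F$ with a routing of stretch at most $L$.

Start with the least dyadic $t$ such that $\operatorname{diam}F\le10t$. Apply Lemma 11, halve $t$, apply the lemma independently in every part, and continue until all parts are singletons. Put $u(x,y):=10t$ if $x$ and $y$ are first separated at step $t$. Then $u$ is an ultrametric and $u\ge c$.

Write $\gamma:=c(x,y)$. The steps $t\le2\gamma$ contribute at most $20\gamma$ to $\mathbf E[u(x,y)]$. By Lemmas 11 and 12,
$$\mathbf E[u(x,y)]\le20\gamma+80L\gamma+80\log K\sum_{t>2\gamma}\ell_t(x,y). \tag{5.2}$$

Let $q<1$ and $\tau:=(t/2)^{1/q}$. The function $s\mapsto\max\{s,\tau\}^q$ is $\tau^{q-1}$-Lipschitz. So for $t>2\gamma$,
$$\ell_t(x,y)\le\tau^{q-1}d(x,y)=\gamma\,(2\gamma/t)^{(1-q)/q}\le\gamma\,(2\gamma/t)^{1-q}.$$
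The sum in (5.2) is therefore at most $2\gamma/(1-q)$. Since $K\le22L$, this proves (2.3).

For $q=1$, use $\ell_t\le\gamma$, and note that at most $\log_2\Phi$ steps have $t>2\gamma$.

Finally, let $0<q\le1$ be arbitrary. The partition obtained after step $t$ has diameter at most $5t$. It separates $x$ from $y$ with probability at most
$$\sum_{t'\ge t}\frac{\rho_{t'}(x,y)+8\gamma\log K}{t'}\le\frac{(8L+16\log K)\gamma}t.$$
Hence $\sigma_c\lesssim\Lambda_c$. ∎

**Remark 13.** This section uses (2.1) only against Lipschitz test functions. It applies equally to countably many pairs with endpoints anywhere in $\mathcal X$, with $\ell_t$ defined as a supremum over $\mathcal X$.

If the Lipschitz-free space of $(\mathcal X,c)$ is isomorphic to $\ell_1$, then expanding its basis vectors in differences $\delta_a-\delta_b$ gives such a routing, of finite stretch. Thus $U_c<\infty$ when $q<1$. Baudier and Schlumprecht asked whether a space can have free space isomorphic to $\ell_1$ without embedding stochastically into trees (see [1]). No snowflake can.

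## 6 Lower Bound for Trees

With three distant locations, a coupling cannot always move mass between two of them without disturbing the third. This is the obstruction behind the lower bound for the discrete metric in [12, 14]. We choose masses of very different sizes so that it operates at every scale simultaneously.

**Proposition 14.** *If $n=2^J$ with $J\ge2$, then $r_d^*(T_n)\ge(J-1)/256$.*

*Proof.* Fix a coupling of ratio $r$. Write $|v|$ for the depth of a vertex $v$, and $|e|$ for the depth of the lower endpoint of an edge $e$. Let $\kappa(v)$ be the largest $j\le J$ such that $2^j$ divides $|v|$. Put
$$M_j:=(4|T_n|)^j,\qquad N:=|T_n|M_J.$$
For a nonnegative integer vector $z$ on $T_n$ with $\|z\|_1\le N$, let $X[z]$ be the coupled random variable with law $\big(z+(N-\|z\|_1)\delta_{\rm root}\big)/N$.

Let the $p_v$ be independent of each other and of the coupling, with $p_v$ uniform on $\{0,\dots,M_{\kappa(v)}-1\}$. For edges $e$ and $e'=vw$, define
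$$I(e,e'):=N\cdot\mathbf P\big(e\text{ separates }X[p+\delta_v]\text{ from }X[p+\delta_w]\big).$$
The two laws are at transport distance $1/N$, so $\sum_eI(e,e')\le r$. Therefore
$$\sum_{e,e'}2^{-|e'|}I(e,e')\le rn. \tag{6.1}$$

*One tripod.* Let $h=2^j$ with $1\le j\le J-1$, and let $o$ be a vertex with $|o|\equiv h\pmod{2h}$. Removing $o$ leaves three branches. Let $a_1$ be the ancestor of $o$ at distance $h$. Let $a_2,a_3$ be descendants at distance $h$, one in each lower branch.

For an integer $s$ with $h/2\le s<h$, let $D_i$ consist of the vertices of branch $i$ at distance greater than $s$ from $o$. Let $\partial D_i$ be its edge boundary. We have $\kappa(a_i)\ge j+1$. The ball $\mathcal B_s(o)$ avoids the root, and all its vertices have $\kappa\le j$.

Put $m:=M_{j+1}/2$, and condition on the event that $p_{a_i}<M_{\kappa(a_i)}/2$ for $i=1,2,3$. This event has probability $1/8$. For $\{i,k,l\}=\{1,2,3\}$, set
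$$Z_i:=X[p+m\delta_{a_k}+m\delta_{a_l}],$$
and let $A_i$ be the event that exactly one of $Z_k,Z_l$ lies in $D_i$. The marginal laws give
$$\mathbf P(Z_2\in D_1)-\mathbf P(Z_1\in D_1)=\frac mN,\qquad\mathbf P\big(Z_1\in\mathcal B_s(o)\big)\le\frac{|T_n|M_j}N=\frac m{2N}.$$
So with probability at least $m/(2N)$, we have $Z_2\in D_1$ and $Z_1\in D_2\cup D_3$.

On this event, some $A_i$ occurs. Indeed, if none occurs, then $Z_3\in D_1$. Now $Z_1\in D_2$ would force $Z_3\in D_2$, and $Z_1\in D_3$ would force $Z_2\in D_3$. Both are impossible. Thus
$$\sum_i\mathbf P(A_i)\ge\frac m{2N}.$$

To pass from the vector defining $Z_k$ to the one defining $Z_l$, move $m$ units along the path $[a_l,a_k]$, one unit and one edge at a time. Each step changes $p'+\delta_v$ to $p'+\delta_w$, where $p'$ is a fixed translate of the conditioned $p$ and stays in the original range. The law of $p'$ is therefore at most $8$ times the unconditioned law of $p$. A union bound gives
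$$\mathbf P(A_i)\le\frac{8m}N\sum_{e'\in[a_k,a_l]}\ \sum_{e\in\partial D_i}I(e,e').$$
Hence
$$\sum_{i=1}^3\ \sum_{e'\in[a_k,a_l]}\ \sum_{e\in\partial D_i}I(e,e')\ge\frac1{16}. \tag{6.2}$$

*Summing the tripods.* Sum (6.2) over the $h/2$ values of $s$, and average over uniformly chosen $a_2,a_3$. Then multiply by $2^{-|o|}$, and sum over $o$ and $j$. For each $j$ we have $\sum_o2^{-|o|}=n/(2h)$. So the right-hand side becomes $(J-1)n/64$.

We now bound the resulting coefficient of $I(e,e')$, using three observations.

- A single $o$ contributes at most $2\cdot2^{-|e'|}$. If $e'$ is below $o$, it lies on the random path with probability $2^{-(|e'|-|o|-1)}$. If $e'$ is above $o$, then $2^{-|o|}\le2^{-|e'|}$.
- For a given $h$, at most one $o$ contributes. Its depth is determined by $|e'|\in(|o|-h,\,|o|+h]$. It is an ancestor of $e'$ if $|e'|>|o|$, and an ancestor of $e$ otherwise.
- At most two values of $h$ contribute, because the path with end edges $e$ and $e'$ has length in $(h/2,2h]$.

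The coefficient is thus at most $4\cdot2^{-|e'|}$. By (6.1), $(J-1)n/64\le4rn$. ∎

*Proof of Theorem 5.* A tree metric has a routing of stretch $1$, in which $f_e$ is the indicator of one side of the tree edge $e$. By Gupta's theorem [10], every finite subset $F$ of a tree carries a tree metric $d'$ with vertex set $F$ and $d\le d'\le8d$. Hence $\Lambda_d(T_\infty)\le8$.

Part 1 now follows from Proposition 14 and the case $q=1$ of Theorem 4.

For Part 2, take $J=\lceil1/(1-q)\rceil$ and $n=2^J$. On $T_n$ we have $c\le d\le(2n)^{1-q}c\le8c$. The ratio bound gives $\Lambda_c(T_n)\le64$ and $r_c^*(T_n)\ge(J-1)/2048\ge J/4096$. ∎

## 7 The Real Line, $\ell_p^n$ and Riemannian Manifolds

*Proof of Theorem 6.* **Lower bound.** By Proposition 10, it suffices to show that $\Lambda_c(\mathbb R)>2$. Suppose instead that every $[1..n]$ has a routing of stretch at most $2$. Let
$$V_e:=|f_e(n)-f_e(1)|+\sum_{x<n}|f_e(x+1)-f_e(x)|.$$
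By (2.2), $\sum_ec(e)V_e\le2(n-1)+2n^q$.

Equation (2.1) represents the identity on the $(n-1)$-dimensional space of measures of total mass zero. Taking traces gives
$$n-1=\sum_{e=(a,b)}\big(f_e(a)-f_e(b)\big)\le\frac12\sum_eV_e.$$
Therefore $\sum_e(c(e)-1)V_e\le2n^q$. Call $e=(a,b)$ *long* if $|a-b|\ge2$. Then $\sum_{e\text{ long}}V_e\le2n^q/(2^q-1)=o(n)$.

Fix an integer $z$ with $z^{1-q}>2$. By averaging, some $x$ satisfies $\sum_{e\text{ long}}|f_e(x+z)-f_e(x)|=o(1)$. The flow between $x$ and $x+z$ has net value $1$ across each of the $z$ gaps between them. So each of the corresponding unit pairs carries $1-o(1)$. The cost is at least $z(1-o(1))$, which exceeds $2z^q$ for large $n$. This is a contradiction.

**Upper bound.** For $q\le1/2$, use (2.4) with $\sigma_d(\mathbb R)\le1$. For $q>1/2$, put $R:=\lceil2^{1/(1-q)}\rceil$, so that $2\le R^{1-q}\le4$ and $R^q\ge2$. By Lemma 8, we may work on a finite set.

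Take nested, uniformly shifted grids with cell lengths $R^k$, $k\in\mathbb Z$. Almost surely, some cell contains the whole finite set. Sample $X_P$ from the top down. In each cell, choose among its $R$ subcells by the quantile coupling, with a fresh uniform variable.

Let $B$ be a cell of length $R^{k+1}$, and let $B_l$ be the union of its first $l$ subcells. If $X_P$ and $X_Q$ choose subcells $i\ne i'$ of $B$, they pay at most $2|i-i'|R^{kq}$. The expectation of $|i-i'|$, on the event that both reach $B$, is at most
$$\min\{P(B),Q(B)\}\sum_{l<R}\Big|\frac{P(B_l)}{P(B)}-\frac{Q(B_l)}{Q(B)}\Big|\le\sum_{l<R}|P(B_l)-Q(B_l)|+R\,|P(B)-Q(B)|.$$
The sum of the right-hand side over all $B$ is jointly convex in $(P,Q)$. So it suffices to bound it for two point masses at a distance $z$.

For these, the sum is always at most $4R$. If the points share a cell $B$, it is the number of grid points of level $k$ between them. Its expectation over the grids is therefore at most $\min\{4R,\,5z/R^k\}$.

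With $R^{k_0}\le z<R^{k_0+1}$, the total expected cost is at most
$$2\sum_{k\ge k_0}5zR^{-k(1-q)}+2\sum_{k<k_0}4R^{1+kq}\le2(40+32)z^q=144z^q.$$
Integrating against an optimal transport plan completes the proof. ∎

*Proof of Corollary 7.* **The spaces $\ell_p^n$.** Put $\theta:=\max\{1/2,1/p\}$. Naor [15] proved that $\sigma_d(\ell_p^n)\asymp n^\theta$, so (2.4) gives the upper bound.

Gartland, Ostrovskii, Rabani and Young [9] proved that, for $m,s\ge2$, the earth mover's distance on $([1..s]^m,\|\cdot\|_1)$ has $L_1$-distortion $\gtrsim m\log s$. A coupling of ratio $r$ gives an embedding $P\mapsto X_P\in L_1([0,1];\ell_1^m)$ of distortion at most $r$. Hence this grid has coupling ratio $\gtrsim m\log s$.

If $p\le2$, let $m=n$ and let $A$ be the identity. If $p>2$, let $m\in(n/2,n]$ be a power of two, and let $A$ be $m^{-1/p}$ times a $\pm1$ Hadamard matrix. In both cases,
$$m^{\theta-1}\|x\|_1\le\|Ax\|_p\le\|x\|_1.$$
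On the grid, the costs $\|A(x-y)\|_p^q$ and $\|x-y\|_1$ are therefore within a factor $m^{1-q\theta}s^{1-q}$. The ratio bound gives $r_c^*(\ell_p^n)\gtrsim m^{q\theta}s^{q-1}\log s$. Take $s=\lceil\exp(1/(1-q))\rceil$.

**Hyperbolic space.** Small rescaled copies of finite subsets of $\ell_2^n$ embed into $\mathbb H^n$ with distortion tending to $1$. With Lemma 8, this gives the lower bound.

For the upper bound, we show that $\sigma_d(\mathbb H^n)\lesssim\sqrt n$. Use the upper half-space model, with points $(w,h)\in\mathbb R^{n-1}\times(0,\infty)$. Given $\Delta>0$, let $\tau$ be the element of a uniformly shifted copy of $\Delta\mathbb Z$ that lies in $[\log h+\Delta,\ \log h+2\Delta)$. For each $\tau$, take an independent separating partition of $\ell_2^{n-1}$ of diameter at most $\Delta\exp\tau$. Label $(w,h)$ by $\tau$ and by the part containing $w$.

Points with equal labels are within distance $5\Delta$, as one sees by moving vertically to height $\exp\tau$. Suppose that $d(x,y)\le\Delta$. Their values of $\tau$ differ with probability at most $d(x,y)/\Delta$. If the values agree, the geodesic from $x$ to $y$ stays below height $\exp\tau$, so the horizontal displacement is at most $d(x,y)\exp\tau$. The separation probability is thus $\lesssim\sqrt n\,d(x,y)/\Delta$, and (2.4) applies.

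**A manifold of infinite ratio.** Join the cube graphs $\{0,1\}^m$, $m\ge2$, in a chain by single edges. Replace each vertex by a small $n$-sphere with holes, and each edge by a thin tube of unit length. If the spheres and tubes are thin enough, the resulting complete connected manifold contains every cube with distortion at most $2$. The grid bound with $s=2$ and the ratio bound give $r_c^*\gtrsim m^q$ for every $m$. ∎

## 8 Conjectures

Two problems remain open.

1. *Is $r_c^*\lesssim\Lambda_c+1/(1-q)$ in every space?* Theorem 4 proves this with an extra factor $\log(2\Lambda_c)$ in the second term. Both terms are necessary, by Proposition 10 and Theorem 5. We do not know whether the logarithm is.

2. *Which metric spaces have $r_d^*<\infty$ at $q=1$?* The condition $\Lambda_d<\infty$ is necessary but not sufficient, as $T_\infty$ shows. The condition $U_d<\infty$ is sufficient but not necessary, as $\mathbb R$ shows.

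## Appendix A: Proof of Lemma 8

Clearly $r_c^*(F)\le r_c^*(\mathcal X)$. For the converse, assume $r:=\sup_Fr_c^*(F)<\infty$. Write $W:=C_c^*$, and fix $o\in\mathcal X$.

*Truncation.* Put $\eta_n(x):=\min\{1,n/c(o,x)\}$. Obtain $P^n$ from $P$ by keeping the fraction $\eta_n(x)$ of the mass at $x$ and moving the rest to $o$. Then $P^n\to P$ weakly, and $P^n$ has a finite first moment with respect to $c$.

If $c(o,x)\le c(o,y)$, then
$$W(\delta_x^n,\delta_y^n)\le c(x,y)+\big(\eta_n(x)-\eta_n(y)\big)c(o,x).$$
The last term is at most $c(x,y)$, and it vanishes for $n\ge c(o,y)$. By dominated convergence, $\limsup_nW(P^n,Q^n)\le W(P,Q)$. Both limit statements remain true when $P^n$ is replaced by a finitely supported measure within $W$-distance $1/n$ of it.

*Countable collections.* Given $P_1,P_2,\dots$, couple the finitely supported measures $P_1^n,\dots,P_n^n$ with ratio at most $r+1/n$, and set the other coordinates equal to $o$. The resulting laws on $\mathcal X^{\mathbb N}$ are tight, since every marginal converges. Any weak limit couples $\{P_i\}$ with ratio at most $r$, by lower semicontinuity. It can be realized on the standard probability space.

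*All distributions.* Condition (1.1) is void when $W=\infty$. So we may treat each class of the equivalence relation $W<\infty$ separately.

Each class is separable under $W$. To see this, let $X\sim P_0$ and $Y\sim Q$ satisfy $\mathbf E[c(X,Y)]<\infty$. Put $Y_n:=Y$ if $c(o,X)\le n$, and $Y_n:=X$ otherwise. Then $\mathbf E[c(Y,Y_n)]\to0$. The law of $Y_n$ is the restriction of $P_0$ to $\{c(o,\cdot)>n\}$, plus a measure of fixed total mass and finite first moment. For each $n$, these laws form a separable set.

Couple a countable dense subset of the class with ratio at most $r$. Given $Q$ in the class, choose $Q_k\to Q$ from this subset with $\sum_kW(Q_k,Q_{k+1})<\infty$. By completeness, $X_{Q_k}$ converges almost surely, and its limit $X_Q$ has law $Q$. Fatou's lemma extends (1.1) to these limits. ∎
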